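\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sw}{(1\leftrightarrow 2)}

\begin{document}

\begin{center}
{\large\bf THE KANTOR--KOECHER--TITS COALGEBRA\\[1mm]
BY AN EXPLICIT FORMULA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\it
Zhelyabin attached to a Jordan coalgebra $A$ a Lie coalgebra $L(A)$
whose dual is the Kantor--Koecher--Tits algebra of $A^*$, formed with
weakly inner derivations. We give a short proof of his theorem. The
comultiplication of $L(A)$ is written down in four lines, in terms of
the comultiplication of $A$ and its coassociator, and is verified term
by term.
\end{quote}

Lie coalgebras were studied by Michaelis [1], and coalgebras of an
arbitrary variety by Anquela, Cort\'es, and Montaner [2]. The main
result of Zhelyabin's paper [3] (Theorem 1 there) carries the
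Kantor--Koecher--Tits (KKT) construction over to Jordan coalgebras.
Its proof makes $L(A)$ a bimodule over the KKT algebra, shows that this
action is adjoint to the bracket, obtains comultiplications on
finite-dimensional subbimodules, and glues them together.

The proof below needs none of these steps. We observe that the only
nonobvious summand of $L(A)$ is the space of coefficients of the
coassociator of $A$. After that, every term of the KKT bracket has an
evident transpose.

The definitions and the statements of Lemmas 2 and 3 are Zhelyabin's.
The identity $\la h,g[f,a]\ra=\la f[g,h],a\ra$, and its use in the last
paragraph of the proof of Lemma 3, come from the proof of
[3, Prop.~3]. The way we transpose a product of two operators is the
usual rule for the matrix coefficients of a comodule; cf.\ [4]. Direct
formulas were used in [5] to dualize the Gelfand--Dorfman construction
and the Kantor double. Zhelyabin also extended his theorem to
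supercoalgebras [6]. We know that paper only from its abstract, so our
comparison of proofs is with [3] alone.

No result of [3] is assumed. As in [3], the background consists of the
classical KKT construction and the local finiteness theorem of [2]. A
short proof of the latter is included in Sec.~3.

Throughout, $k$ is a field of characteristic not 2. A {\it coalgebra}
is a $k$-space $A$ with a linear map $\Delta\colon A\to A\otimes A$,
written $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$. Its {\it dual algebra}
is $A^*$ with the product
\begin{equation}\label{prod}
\la fg,a\ra=\la f\otimes g,\Delta(a)\ra
=\sum\la f,a_{(1)}\ra\la g,a_{(2)}\ra .
\end{equation}
The coalgebra is {\it Jordan} or {\it Lie} if its dual algebra is. A
{\it subcoalgebra} is a subspace $B$ with
$\Delta(B)\subseteq B\otimes B$. By (\ref{prod}), its annihilator
$B^\bot$ is an ideal of $A^*$. The local finiteness theorem reads:

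\smallskip
\noindent (LF) {\it Every finite subset of a Jordan coalgebra lies in a
finite-dimensional subcoalgebra.}
\smallskip

We write $u\wedge w=u\otimes w-w\otimes u$, and operators act on the
right. Recall that, for any space $V$, a tensor in $V\otimes V$ is
determined by its pairings with the elements $f\otimes g$, where
$f,g\in V^*$.

\medskip
\begin{center}
{\bf 1. THE COASSOCIATOR AND WEAKLY INNER DERIVATIONS}
\end{center}
\smallskip

Fix a Jordan coalgebra $\la A,\Delta\ra$ and put $J=A^*$. As in [3],
$J$ is assumed to have a unity. Set
$f\cdot a=\sum a_{(1)}\la f,a_{(2)}\ra$, so that
$\la g,f\cdot a\ra=\la gf,a\ra$. The null extension $C=J\oplus A$ has
the product $(f+a)(g+b)=fg+f\cdot b+g\cdot a$. For $x,y\in C$, let $x'$
be the operator of multiplication by $x$, and let $[x,y]=x'y'-y'x'$.
For $g,h\in J$, we regard $g'$ and $[g,h]$ as operators on $J$. Thus
$$ f[g,h]=(fg)h-(fh)g. $$
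Let $M=[J,A]$ be the span of the operators $[f,a]$ on $C$, where
$f\in J$ and $a\in A$.

Let $\tau$ interchange the last two factors of $A\otimes A\otimes A$,
and put
$$ \delta=({\rm id}-\tau)(\Delta\otimes{\rm id})\Delta. $$
Up to the order of the factors, this is the coassociator of $A$. By
(\ref{prod}), we have
$\la f\otimes g\otimes h,\delta(a)\ra=\la f[g,h],a\ra$. Write
$\delta(a)=\sum a_{[0]}\otimes a_{[1]}$, where $a_{[1]}\in A\otimes A$
and the elements $a_{[0]}\in A$ are linearly independent.

\smallskip
{\bf LEMMA 1.} The space $M$ can be identified with a subspace of
$A\otimes A$ so that, for all $f,g,h\in J$ and $a\in A$,
\begin{align}
\la g\otimes h,[f,a]\ra&=\la f[g,h],a\ra, \label{key}\\
[f,a]&=\sum\la f,a_{[0]}\ra\,a_{[1]}. \label{coef}
\end{align}
Moreover, every $a_{[1]}$ belongs to $[J,a]\subseteq M$.

{\bf Proof.} An operator $v\in M$ kills $A$ and maps $J$ into $A$. It
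is therefore determined by the bilinear form $(g,h)\mapsto\la h,gv\ra$
on $J$. For $v=[f,a]$ this form is
$$ \la h,(gf)\cdot a-f\cdot(g\cdot a)\ra=\la f[g,h],a\ra
=\sum\la f,a_{[0]}\ra\la g\otimes h,a_{[1]}\ra. $$
So the form of each $v\in M$ is given by a unique tensor. Identifying
$v$ with that tensor, we get (\ref{key}) and (\ref{coef}). For the last
claim, take $f$ in (\ref{coef}) equal to 1 on one of the $a_{[0]}$ and
to 0 on the others. \hfill$\Box$

\smallskip
In a Jordan algebra the operators $[g,h]$ are derivations. Their linear
combinations, the {\it inner} derivations, form an ideal
${\rm IntDer}(J)$ of the Lie algebra ${\rm Der}(J)$; see [7].

\smallskip
{\bf Definition} [3]. A derivation $d$ of $J$ is {\it weakly inner} if
each finite-dimensional subcoalgebra $B$ of $A$ admits an inner
derivation $i$ with $J(d-i)\subseteq B^\bot$. We then say that $d$
{\it agrees with $i$ on $B$}. The space of these derivations is denoted
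by $W={\rm WIntDer}(J)$.

\smallskip
{\bf LEMMA 2.} The space $W$ is a Lie subalgebra of ${\rm Der}(J)$.

{\bf Proof.} Let $d_1,d_2$ agree on $B$ with inner derivations
$i_1,i_2$. Inner derivations preserve the ideal $B^\bot$, so
$d_1d_2-i_1i_2=d_1(d_2-i_2)+(d_1-i_1)i_2$ maps $J$ into $B^\bot$. Hence
$d_1d_2-d_2d_1$ agrees on $B$ with the inner derivation
$i_1i_2-i_2i_1$. \hfill$\Box$

\smallskip
{\bf LEMMA 3.} The rule
\begin{equation}\label{pair}
\la d,[f,a]\ra=\la fd,a\ra\qquad(d\in W,\ f\in J,\ a\in A)
\end{equation}
identifies $W$ with the full dual space $M^*$.

{\bf Proof.} For $\lambda\in M^*$, define a linear map
$d_\lambda\colon J\to J$ by
$\la fd_\lambda,a\ra=\la\lambda,[f,a]\ra$. The map
$\lambda\mapsto d_\lambda$ is linear, and it is injective because the
$[f,a]$ span $M$. We show that its image is $W$.

Let $B$ be a finite-dimensional subcoalgebra. Since
$\delta(B)\subseteq B\otimes B\otimes B$, formula (\ref{coef}) gives
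$[J,B]\subseteq B\otimes B$. Every functional on $B\otimes B$ is the
restriction of an element of $J\otimes J$, so $\lambda$ coincides on
$[J,B]$ with some $\sum g_s\otimes h_s$. By (\ref{key}), this says that
$J(d_\lambda-\sum[g_s,h_s])\subseteq B^\bot$. In particular,
$d_\lambda$ satisfies the Leibniz rule modulo the ideal $B^\bot$. These
ideals have zero intersection by (LF). Thus $d_\lambda$ is a
derivation, and $d_\lambda\in W$.

Conversely, let $d\in W$. To find $\lambda$ with $d=d_\lambda$, we need
only check that $\sum[f_s,a_s]=0$ implies $\sum\la f_sd,a_s\ra=0$. For
inner $d$ this follows from (\ref{key}). In general, replace $d$ by an
inner derivation that agrees with it on a finite-dimensional
subcoalgebra containing all the $a_s$. \hfill$\Box$

\medskip
\begin{center}
{\bf 2. THE KKT COMULTIPLICATION}
\end{center}
\smallskip

We recall the classical construction; see [8] and
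[7, Ch.~VIII, Sec.~5]. Let $J$ be a unital Jordan algebra, and let $W$
be any Lie subalgebra of ${\rm Der}(J)$ containing ${\rm IntDer}(J)$.
Put $f\nabla h=(fh)'-[f,h]$ and $\varepsilon(g'+d)=-g'+d$, and let
$\bar J$ be a copy of $J$. Then
$$ L(J)=J\oplus J'\oplus W\oplus\bar J $$
is a Lie algebra under the bracket
\begin{equation}\label{kkt}
[f_1+r_1+\bar h_1,\,f_2+r_2+\bar h_2]_L
=f_1r_2+f_1\nabla h_2+r_1r_2+\overline{h_1\varepsilon(r_2)}-\sw,
\end{equation}
where $r_1,r_2\in J'\oplus W$. Here and below, $\sw$ stands for the
whole preceding expression with the indices 1 and 2 interchanged.

By Lemma 2, this applies to $J=A^*$ and $W={\rm WIntDer}(A^*)$, and it
gives the Lie algebra $L(A^*)$ of [3]. The space $L(A)$ of [3] is
$$ L(A)=A\oplus A'\oplus M\oplus\bar A. $$
Evaluation at the unity shows that $J'$ and $A'$ are copies of $J$ and
$A$, and that $J'\cap W=0$ and $A'\cap M=0$. By Lemma 3, the pairing
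$$ \la f+g'+d+\bar h,\ a+b'+v+\bar c\ra
=\la f,a\ra+\la g,b\ra+\la d,v\ra+\la h,c\ra $$
identifies $L(A^*)$ with the full dual space of $L(A)$.

\smallskip
{\bf THEOREM 1.} There is a unique comultiplication $\Delta_L$ on
$L(A)$ whose dual algebra is $L(A^*)$. In particular,
$\la L(A),\Delta_L\ra$ is a Lie coalgebra. For $a\in A$ and $e\in A^*$,
write $[e,a]=\sum_s b_s\otimes c_s$ as in Lemma 1. Then
\begin{align*}
\Delta_L(a)&=\sum a_{(1)}\wedge a_{(2)}'
 +\sum a_{[0]}\wedge a_{[1]},\\
\Delta_L(a')&=\sum a_{(1)}\wedge\bar a_{(2)}
 +\sum a_{[0]}'\wedge a_{[1]},\\
\Delta_L(\bar a)&=-\sum\bar a_{(1)}\wedge a_{(2)}'
 +\sum\bar a_{[0]}\wedge a_{[1]},\\
\Delta_L([e,a])&=-\sum b_s\wedge\bar c_s
 +\tfrac12\sum b_s'\wedge c_s'
 +\sum[e,a_{[0]}]\wedge a_{[1]},
\end{align*}
where each $a_{[1]}$ is regarded as an element of the summand $M$.

{\bf Proof.} The requirement on $\Delta_L$ is that
\begin{equation}\label{dual}
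\la x_1\otimes x_2,\Delta_L(l)\ra=\la[x_1,x_2]_L,l\ra
\quad\mbox{for all } x_1,x_2\in L(A^*).
\end{equation}
For a given $l$, at most one tensor $\Delta_L(l)$ satisfies
(\ref{dual}). The elements $l$ for which one exists form a subspace, on
which $\Delta_L$ is well defined and linear. So it suffices to check
that the four displayed tensors satisfy (\ref{dual}) for the spanning
elements $l=a$, $a'$, $\bar a$, $[e,a]$.

Let $x_j=f_j+g_j'+d_j+\bar h_j$. Since $g'd-dg'=(gd)'$ for a derivation
$d$, formulas (\ref{kkt}) and (\ref{pair}) give
\begin{align*}
\la[x_1,x_2]_L,a\ra&=\la f_1g_2,a\ra+\la f_1d_2,a\ra-\sw,\\
\la[x_1,x_2]_L,a'\ra&=\la f_1h_2,a\ra+\la g_1d_2,a\ra-\sw,\\
\la[x_1,x_2]_L,\bar a\ra&=-\la h_1g_2,a\ra+\la h_1d_2,a\ra-\sw,\\
\la[x_1,x_2]_L,[e,a]\ra&=-\la e[f_1,h_2],a\ra
 +\tfrac12\la e[g_1,g_2],a\ra+\la ed_1d_2,a\ra-\sw.
\end{align*}
Only four kinds of terms occur. For $f,g\in J$ and $d,d_1,d_2\in W$,
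they are
\begin{align*}
\la fg,a\ra&=\sum\la f,a_{(1)}\ra\la g,a_{(2)}\ra
 &&\mbox{by (\ref{prod})},\\
\la e[f,g],a\ra&=\sum\la f,b_s\ra\la g,c_s\ra
 &&\mbox{by (\ref{key})},\\
\la fd,a\ra&=\sum\la f,a_{[0]}\ra\la d,a_{[1]}\ra
 &&\mbox{by (\ref{pair}) and (\ref{coef})},\\
\la ed_1d_2,a\ra&=\sum\la d_1,[e,a_{[0]}]\ra\la d_2,a_{[1]}\ra.
\end{align*}
The last equality is the preceding one with $f=ed_1$ and $d=d_2$,
followed by (\ref{pair}). Substitute these expressions, and use
$$ \la x_1,u\ra\la x_2,w\ra-\la x_2,u\ra\la x_1,w\ra
=\la x_1\otimes x_2,u\wedge w\ra. $$
Term by term, and in the same order, we obtain the pairings of
$x_1\otimes x_2$ with the four tensors of the theorem. \hfill$\Box$

\medskip
\begin{center}
{\bf 3. FINITE-DIMENSIONAL SUBCOALGEBRAS OF $A$ AND $L(A)$}
\end{center}
\smallskip

For completeness we prove (LF), independently of the results above. The
argument adapts the standard proof that a finite-dimensional Jordan
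algebra has a finite-dimensional multiplication envelope;
cf.\ [7, Ch.~II].

\smallskip
{\bf Proposition 1} [2]. Every finite subset of $A$ lies in a
finite-dimensional subcoalgebra.

{\bf Proof.} A sum of subcoalgebras is a subcoalgebra, so it is enough
to treat one element $a$. Let $T_f$ be the operator $b\mapsto f\cdot b$
on $A$. Let $V_n$ be the span of the elements
$aT_{f_1}\cdots T_{f_m}$ with $0\le m\le n$. Each $V_n$ is
finite-dimensional, because $J\cdot b$ lies in the span of the
$b_{(1)}$. The linearized Jordan identity can be written as
$$ f'g'h'+h'g'f'=f'(gh)'+g'(fh)'+h'(fg)'-((fh)g)'. $$
Since $f'$ is the transpose of $T_f$, the operator
$T_fT_gT_h+T_hT_gT_f$ is a linear combination of shorter products.
Hence the class of $aT_{f_1}\cdots T_{f_n}$ modulo $V_{n-1}$ is an
alternating function of $f_1,f_3,f_5,\ldots$. It vanishes when $f_1$
lies in $N=\{f\in J\mid f\cdot a=0\}$, so it depends on each of these
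arguments only modulo $N$. Put $p=\dim J/N=\dim J\cdot a$. For $n=2p+1$
there are $p+1$ such arguments, and the class is zero.

Thus $V=V_{2p}$ satisfies $J\cdot V\subseteq V$, that is,
$\Delta(V)\subseteq V\otimes A$. As $J$ is commutative, the tensors in
$\Delta(V)$ are symmetric, and so $\Delta(V)\subseteq V\otimes V$.
\hfill$\Box$

\smallskip
The pieces from which $\Delta_L$ is assembled in [3] can now be read
off from the formulas.

\smallskip
{\bf COROLLARY.} If $B$ is a subcoalgebra of $A$, then
$B\oplus B'\oplus[A^*,B]\oplus\bar B$ is a subcoalgebra of $L(A)$.
Every finite subset of $L(A)$ lies in a finite-dimensional subcoalgebra
of this form.

{\bf Proof.} For $a\in B$, the elements $a_{(1)}$, $a_{(2)}$,
$a_{[0]}$, $b_s$, $c_s$ in Theorem 1 can be taken in $B$, and
$a_{[1]}\in[A^*,B]$ by Lemma 1. This gives the first claim. The second
follows from Proposition 1 and the inclusion
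$[A^*,B]\subseteq B\otimes B$. \hfill$\Box$

\medskip
\begin{center}
{\bf REFERENCES}
\end{center}
\begin{enumerate}

\item W. Michaelis, ``Lie coalgebras,'' {\it Adv. Math.}, {\bf 38},
1--54 (1980).

\item J. Anquela, T. Cort\'es, and F. Montaner, ``Nonassociative
coalgebras,'' {\it Comm. Algebra}, {\bf 22}, No.~12, 4693--4716 (1994).

\item V. N. Zhelyabin, ``The Kantor--Koecher--Tits construction for
Jordan coalgebras,'' {\it Algebra Logika}, {\bf 35}, No.~2 (1996);
arXiv:1006.4251.

\item M. E. Sweedler, {\it Hopf Algebras}, Benjamin, New York (1969).

\item D. Kozybaev, U. Umirbaev, and V. Zhelyabin, ``Some examples of
nonassociative coalgebras and supercoalgebras,'' {\it Linear Algebra
Appl.}, {\bf 643}, 235--257 (2022); arXiv:2111.13765.

\item V. N. Zhelyabin, ``Jordan (super)coalgebras and Lie
(super)coalgebras,'' {\it Sibirsk. Mat. Zh.}, {\bf 44}, No.~1, 87--111
(2003).

\item N. Jacobson, {\it Structure and Representations of Jordan
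Algebras}, Amer. Math. Soc. Colloq. Publ., {\bf 39}, Providence (1968).

\item J. Tits, ``Une classe d'alg\`ebres de Lie en relation avec les
alg\`ebres de Jordan,'' {\it Indag. Math.}, {\bf 24}, 530--535 (1962).

\end{enumerate}

\end{document}
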